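\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\cl}{\operatorname{cl}}

\title{A Short Proof That the V\'amos Matroid\\ Has No Second Symmetric Power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Symmetric powers of matroids determine which tropical linear spaces are
varieties of tropical ideals. Settling a question of Anderson, Nakajima
recently showed that the V\'amos matroid admits no second symmetric power.
We give a short, self-contained proof of this theorem. It consists of three
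spanning checks and one submodular inequality, and needs no rank formulas
for subsets of a symmetric power.
\end{abstract}

\section{Introduction}\label{sec:introduction}

The study of matroid analogues of the symmetric powers of a vector space
goes back to Lov\'asz~\cite{Lovasz} and Mason~\cite{Mason}; Jackson and
Tanigawa~\cite{JacksonTanigawa} compare the definitions in use. These powers
are closely tied to the tropical ideals of Maclagan and
Rinc\'on~\cite{MaclaganRincon}. By the tropical linear space of a matroid we
mean its Bergman fan with all weights equal to one, considered up to
refinement. Las Vergnas~\cite{LasVergnas} showed that the V\'amos matroid
$V_8$ has no tensor product with the uniform matroid $U_{2,3}$, and Draisma
and Rinc\'on~\cite{DraismaRincon} used this to prove that no tropical ideal
has the tropical linear space of $V_8\oplus U_{2,3}$ as its variety.

Anderson then showed that a matroid has symmetric powers of all degrees
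exactly when its tropical linear space is the variety of a tropical
ideal~\cite[Theorem~1.4]{Anderson}. He raised the case of $V_8$ in degree
two as an open problem~\cite[Question~2.28]{Anderson}, and Nakajima solved
it~\cite[Theorem~1.1]{Nakajima}. The purpose of this note is to give a
simpler proof of Nakajima's result.

\begin{theorem}[Nakajima]\label{thm:main}
No matroid is a second symmetric power of $V_8$.
\end{theorem}

As observed in~\cite{Nakajima}, combining this with Anderson's theorem gives
a tropical consequence.

\begin{corollary}[Nakajima]
No tropical ideal has the tropical linear space of $V_8$ as its variety.
\end{corollary}

A second symmetric power of $V_8$ would have rank ten. We exhibit two
subsets of rank at most nine whose union has rank ten and whose intersection
has rank at least nine. This violates submodularity. Each bound is proved by
writing down a spanning set.

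The only earlier proof we know is Nakajima's. It starts from Anderson's
basis property of symmetric powers, derives three rank lemmas, and then
applies submodularity ten more times. Our proof needs neither the basis
property nor those lemmas. We keep Nakajima's notation, and our set $Z$ and
its lower rank bound already occur in Step~2 of his proof, where the bound
is deduced from the rank lemmas. The idea of intersecting two sets that are
exchanged by a symmetry of $V_8$ is adapted from Anderson's proof of Las
Vergnas's theorem on tensor products~\cite[Section~2.1]{Anderson}. What is
new here is the choice of two such sets in the symmetric power, together
with the direct verification of their properties.

Section~\ref{sec:preliminaries} lists the facts about matroids that we use.
Section~\ref{sec:main-proof} gives the definitions, a spanning lemma, and the
proof of Theorem~\ref{thm:main}.

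\paragraph{Use of AI.}
The argument and the text of this note were produced by an AI model. No step
relies on a machine computation.

\section{Matroid terminology}\label{sec:preliminaries}

Our conventions are those of Oxley~\cite{Oxley}. Let $L$ be a matroid with
rank function $\rho_L$. The \emph{closure} $\cl_L(S)$ of a set $S$ consists
of the elements $e$ with $\rho_L(S\cup\{e\})=\rho_L(S)$. The set $S$
\emph{spans} each subset of its closure, and it \emph{spans $L$} when its
closure is the whole ground set.

Spanning is transitive, and if $S$ spans $T$, then
$\rho_L(T)\le\rho_L(S)\le|S|$. Adding one element to a set raises its rank
by at most one. Finally, rank is \emph{submodular}:
\[
\rho_L(S\cup T)+\rho_L(S\cap T)\le\rho_L(S)+\rho_L(T).
\]

\section{Proof of the main result}\label{sec:main-proof}

\subsection{The V\'amos matroid and products of sets}

\begin{definition}
Divide $E=\{1,\ldots,8\}$ into the blocks
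\[
A=\{1,2\},\qquad B=\{3,4\},\qquad C=\{5,6\},\qquad D=\{7,8\}.
\]
The \emph{V\'amos matroid} $M=V_8$ is the matroid on $E$ in which the five
sets
\[
A\cup B,\quad A\cup C,\quad A\cup D,\quad B\cup C,\quad B\cup D
\]
have rank three, and every other set $P\subseteq E$ has rank $\min\{|P|,4\}$.
\end{definition}

Each of these five sets is the closure of any three of its elements. Every
other set with at least four elements, in particular $C\cup D$, spans $M$.
The definition is symmetric in $A$ and $B$.

\begin{definition}
Write $\Sym^2(E)$ for the set of monomials $ij=ji$ with $i,j\in E$,
including the squares $ii$. The \emph{product} of $P,Q\subseteq E$ is
$PQ=QP=\{ij:i\in P,\ j\in Q\}$. We also write $iQ=\{i\}Q$ and
$\Sym^2(P)=PP$.
\end{definition}

\subsection{Second symmetric powers}

For the loopless rank-four matroid $M$, Anderson's
definition~\cite[Definition~1.1]{Anderson} reads as follows.

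\begin{definition}
A \emph{second symmetric power} of $M$ is a matroid $N$ of rank
$\binom{4+1}{2}=10$ on $\Sym^2(E)$ such that each map $j\mapsto ij$ is an
isomorphism from $M$ onto the restriction of $N$ to $iE$; that is,
\begin{equation}\label{eq:rows}
\rho_N(iQ)=\rho_M(Q)\qquad(i\in E,\ Q\subseteq E).
\end{equation}
\end{definition}

\subsection{A spanning lemma}

The following standard observation is the matroid form of bilinearity. It is
also used in~\cite{Anderson,Nakajima}.

\begin{lemma}\label{lem:span}
Let $N$ be a second symmetric power of $M$, and let $P,Q\subseteq E$. Then
$PQ$ spans $\cl_M(P)\cl_M(Q)$ in $N$. In particular, if $P$ spans $M$, then
$\Sym^2(P)$ spans $N$.
\end{lemma}

\begin{proof}
By \eqref{eq:rows}, the sets $iQ\subseteq i\cl_M(Q)$ have the same rank, so
the first spans the second. Taking the union over $i\in P$ shows that $PQ$
spans $P\cl_M(Q)$. The same argument applied to the other factor shows that
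$P\cl_M(Q)$ spans $\cl_M(P)\cl_M(Q)$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $N$ is a second symmetric power of $M$, and put
\[
X:=AE\cup BC\cup\Sym^2(D),\qquad Y:=BE\cup AC\cup\Sym^2(D).
\]

\medskip\noindent
\textbf{Step 1: The sets $X$ and $Y$ have rank at most nine.}\\
We show that $X$ is spanned by the nine-element set
\[
S:=A\{1,2,3,5\}\cup\{35,77\}=\{11,12,13,15,22,23,25,35,77\}.
\]
Since $\{1,2,3,5\}$ spans $M$, Lemma~\ref{lem:span} shows that $S$ spans
$AE\cup\{35,77\}$. This set contains the products $\{1,2,3\}\{1,2,5\}$ and
$\{1,2,7\}\{1,2,7\}$. By the lemma again, these span
\[
(A\cup B)(A\cup C)\supseteq BC
\qquad\text{and}\qquad
(A\cup D)(A\cup D)\supseteq\Sym^2(D),
\]
respectively. Hence $\rho_N(X)\le9$. The same argument with $A$ and $B$
interchanged gives $\rho_N(Y)\le9$.

\medskip\noindent
\textbf{Step 2: Their union has rank ten.}\\
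The set $X\cup Y$ contains $AE\cup BE\cup\Sym^2(D)$, and therefore contains
$\Sym^2(A\cup B\cup D)$. Since $A\cup B\cup D$ spans $M$,
Lemma~\ref{lem:span} gives $\rho_N(X\cup Y)=10$.

\medskip\noindent
\textbf{Step 3: Their intersection has rank at least nine.}\\
Both $X$ and $Y$ contain $Z:=AC\cup BC\cup\Sym^2(D)$, so it suffices to show
that $Z\cup\{55\}$ spans $N$. Let $F$ be the closure of $Z\cup\{55\}$ in $N$,
and let $P=A\cup B\cup\{5\}$, which spans $M$.

We have $5P\subseteq Z\cup\{55\}$, so $5E\subseteq F$ by
Lemma~\ref{lem:span}. In particular, $56\in F$. Then
$6P\subseteq Z\cup\{56\}\subseteq F$, so $6E\subseteq F$ as well. Thus
\[
F\supseteq CE\cup\Sym^2(D)\supseteq\Sym^2(C\cup D),
\]
and the last set spans $N$ because $C\cup D$ spans $M$.

\medskip
The three steps and submodularity give
\[
10+9\le\rho_N(X\cup Y)+\rho_N(X\cap Y)\le\rho_N(X)+\rho_N(Y)\le9+9,
\]
which is impossible.
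\end{proof}

\end{document}
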